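\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\sG}{\mathscr G}
\newcommand{\sI}{\mathscr I}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\N}{\mathrm N}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\bphi}{\boldsymbol\varphi}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\chr}{char}
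\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rec}{rec}

\title[A determinantal proof of a main conjecture]{A determinantal proof of the main conjecture for the split prime $\Z_p$-extension of a Hilbert class field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be the Hilbert class field of $K=\Q(\sqrt{-q})$, with $q\equiv 7\bmod 8$ prime, and let $p\nmid[H:K]$ split in $K$ as $\p\p^*$. We give a short proof of Kezuka's main conjecture for the $\p$-ramified $\Z_p$-extension of $H$. The relation between Frobenius and tame inertia imposes $r$ linear equations on $r+1$ coordinates of an elliptic unit. The maximal minors of this system are coprime, so Cramer's rule gives one divisibility, and the class number formula for $H$ gives equality. No Kolyvagin derivatives or Iwasawa invariants are used, and $p=2$ needs no separate argument.
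\end{abstract}

\maketitle

\section{Introduction}

The main conjectures for imaginary quadratic fields connect elliptic units with the arithmetic of elliptic curves with complex multiplication. Since the work of Rubin \cite{Ru1}, their proofs have had two stages. Kolyvagin's derivative classes and an induction on the class group give one divisibility, and the class number formula turns it into an equality. When $p=2$ the first stage loses a power of $2$, which must be recovered afterwards. Kezuka \cite{Ke} followed this plan, including $p=2$, for the Hilbert class fields attached to the Gross curves. Here we prove her theorem with the first stage replaced by linear algebra.

Let $q\equiv7\bmod 8$ be a prime. Put $K=\Q(\sqrt{-q})$, with ring of integers $\cO$, class number $h$ and Hilbert class field $H$. By genus theory, $h$ is odd and $\pm1$ are the only roots of unity in $H$. Let $p\nmid h$ be a prime with $p\cO=\p\p^*$, $\p\ne\p^*$. Embed $\bar K$ in $\C$ and in $\C_p$, the latter embedding inducing $\p$. Let $K_\infty$ be the $\Z_p$-extension of $K$ unramified outside $\p$, let $K_n$ be its layer of degree $p^n$, and put $H_n=HK_n$ for $0\le n\le\infty$. Then
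\[
\sG=\Gal(H_\infty/K)=G\times\Gamma,\qquad G\simeq\Gal(H/K),\quad \Gamma=\Gal(H_\infty/H),
\]
and the primes above $\p$ are totally ramified in $H_\infty/H$. For a field $F\supset K$, let $X(F)$ be the Galois group over $F$ of the maximal abelian pro-$p$ extension unramified outside $\p$.

Let $\sI$ be the completion of the ring of integers of $\Q_p^{\rm ur}$, and put $\Lambda_\sI(\sG)=\sI[[\sG]]$. Fix a generator $\gamma=1+T$ of $\Gamma$. Each $\chi\in G^*=\Hom(G,\C_p^\times)$ gives a projection $a\mapsto a^\chi$ of $\Lambda_\sI(\sG)$ onto $\sI[[T]]$. We write $X(H_\infty)^\chi$ for the $\chi$-eigenspace of $X(H_\infty)\hat\otimes_{\Z_p}\sI$.

The $\p$-adic $L$-function $\nu_\p$ is the image on $\sG$ of the pseudo-measure $\mu(1)$ of \cite[II.4.12]{dS}. For suitable periods $\Omega\in\C^\times$ and $\Omega_p\in\sI^\times$, it is determined by
\begin{equation}\label{interp}
\Omega_p^{-k}\int_\sG\varepsilon\,d\nu_\p=\Omega^{-k}(k-1)!\Big(1-\frac{\varepsilon(\p)}p\Big)L(\bar\varepsilon,k).
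\end{equation}
Here $k>0$ is a multiple of $\max(2,p-1)$, and $\varepsilon$ is any of the $h$ unramified Hecke characters of $K$ with $\varepsilon(\alpha\cO)=\alpha^k$. The product of these $h$ formulas is the formula for $L(\bar\psi_{E/H}^k,k)$ by which $\nu_\p$ is described in \cite{Ke}, where $E$ is a twist of the Gross curve. We state them separately because the theorem concerns the individual components. Let $I_\sI(\sG)$ be the augmentation ideal, so that $\bphi=I_\sI(\sG)\nu_\p$ is an ideal of $\Lambda_\sI(\sG)$.

\begin{thm}[Main Conjecture for $H_\infty/H$]\label{mc}
For all $\chi\in G^*$,
\[
\chr\big(X(H_\infty)^\chi\big)=\bphi^\chi .
\]
\end{thm}

We outline the proof for $\chi\neq1$. Choose primes $\q_1,\dots,\q_r$ which generate a class group of $H$, and one further prime $\q_0$. Adjoin to $H_n$ a cyclic extension of degree $p^n$ ramified at each $\q_i$. This adds variables $S_0,\dots,S_r$ to the group ring. The elliptic unit of the resulting field has a vector $x$ of $r+1$ coordinates, and the tame relations at $\q_1,\dots,\q_r$ read
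\[
\big(S_0A-\diag(S_1,\dots,S_r)B\big)\,x=0 .
\]
The matrix $A$ lifts a presentation matrix of the class group, and $B$ lifts a matrix of power residue symbols. In the limit over $n$, the maximal minors of this system are coprime, as one sees from their leading terms. So $x$ is a multiple of the vector of minors. Specialising the $S_i$ to $0$ by means of the norm relations shows that $\chr(X(H_\infty)^\chi)$ divides $\bphi^\chi$. No power of $p$ is lost, so equality follows by comparing constant terms.

The argument needs no derivative classes, no congruences between elliptic units, no descent for global units and no Poitou--Tate duality. The result on $\mu$-invariants and the asymptotic class number computations found in other treatments are also unnecessary. Besides class field theory, Kummer theory and the class number formula, we quote the construction of $\nu_\p$ from elliptic units with the two limit formulas, Brumer's theorem, and a theorem of Iwasawa on local fields. These are stated in Section~\ref{s2}. Section~\ref{s3} proves the divisibility, and Section~\ref{s4} the equality.

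For odd $p$, Theorem \ref{mc} is essentially due to Rubin \cite{Ru1}. Gonz\'alez-Avil\'es \cite{GA} adapted his method to $p=2$ for $q=7$. More general main conjectures are proved in \cite{Bl,JLK,Vi,Mu}. In particular, M\"uller \cite{Mu} treats the split prime $2$ for all abelian extensions of an imaginary quadratic field, using the vanishing of the $\mu$-invariant. All of these rest on Kolyvagin's method.

The work closest to ours in method is that of Xu \cite{Xu}. He also avoids derivatives, by using the maximal minors of a matrix over the group ring of an auxiliary tame extension. He credits this technique to Fan and Wan and to a manuscript released by OpenAI; see \cite[\S1.7]{Xu}. His argument treats the single height one prime above $p$ of the cyclotomic Iwasawa algebra, for $p$ odd, and he applies Rubin's theorem at the others. Earlier, Gras \cite{Gr} showed that a norm relation gives the main conjecture for the class group of a real abelian field, provided that this group capitulates in a suitable auxiliary extension. Our contribution is a choice of auxiliary field for which the matrix can be written down locally and its minors are coprime in the whole power series ring. This deals with all height one primes together.

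Several other ideas are borrowed. Auxiliary primes with prescribed ideal class and residue symbols go back to Thaine and Kolyvagin \cite{Th,Ko}. Evaluating cocycles on Frobenius and inertia, with an extra tower in place of congruences, is in the spirit of \cite[Chapter 4]{Ru2}. Euler systems made of minors appear in \cite{BS}. The passage to the limit is the patching of Taylor and Wiles \cite{TW}, and the valuations we use above $\p$ imitate Jaulent's logarithmic valuations \cite{Ja}.

\section{Elliptic Units and Iwasawa Modules}\label{s2}

\subsection{Elliptic Units and the $\p$-adic $L$-function}
We write $K(\fm)$ for the ray class field modulo $\fm$, $\sigma_\fa$ for the Artin symbol, and $\chi(\fa)$ for $\chi(\sigma_\fa|_H)$. For integral ideals $\fm\nmid2\cO$ and $\fa\ne\cO$ with $(\fa,6\fm)=1$, let
\[
\theta_\fa(\fm)=\psi(1;\fm,\fa^{-1}\fm)\in K(\fm)^\times,
\]
where $\psi$ is Robert's function \cite{Ro}. This number is a unit outside $\fm$, and is a global unit if $\fm$ is not a prime power. For a prime $\q\nmid\fa$ we have (see \cite[\S3]{OV} or \cite[\S3]{Vi})
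\begin{equation}\label{norm}
\N_{K(\fm\q)/K(\fm)}\theta_\fa(\fm\q)=
\begin{cases}\theta_\fa(\fm)&\text{if }\q\mid\fm,\\ \theta_\fa(\fm)^{1-\sigma_\q^{-1}}&\text{if }\q\nmid\fm.\end{cases}
\end{equation}
For $\chi\in G^*$ and $u\in H^\times$ prime to $\p$, put
\[
\ell_{p,\chi}(u)=\sum_{\sigma\in G}\chi(\sigma)^{-1}\log_p(\sigma u),\qquad
\ell_{\infty,\chi}(u)=\sum_{\sigma\in G}\chi(\sigma)^{-1}\log|\sigma u|^2 .
\]

\begin{thm}[{\cite[II.4.6--4.12, II.5.1--5.2]{dS}}]\label{analytic}
Let $\fl\nmid 6p$ be a prime of $K$, and let $\fa\ne\cO$ be prime to $6\fl\p$. Put
\[
\nu_{\fa,\fl}=(\N\fa-\sigma_\fa)(1-\sigma_\fl^{-1})\nu_\p,\qquad \eta=\N_{K(\fl)/H}\theta_\fa(\fl).
\]
\begin{enumerate}[\rm(i)]
\item Let $\mathcal U$ be the inverse limit of the pro-$p$ parts of the semi-local units above $\p$ of the fields $K(\fl\p^m)$. There is a continuous Galois equivariant homomorphism $i\colon\mathcal U\to\Lambda_\sI(\sG)$ which sends $(\theta_\fa(\fl\p^m))_m$ to $\pm\nu_{\fa,\fl}$.
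\item For every $\chi\in G^*$, with $L_\fl$ denoting the $L$-function without its Euler factor at $\fl$,
\[
\nu_{\fa,\fl}^\chi(0)=\pm\Big(1-\frac{\chi(\p)}p\Big)\ell_{p,\chi}(\eta),\qquad
(\N\fa-\chi(\fa))L_\fl'(\chi^{-1},0)=\pm\ell_{\infty,\chi}(\eta).
\]
\end{enumerate}
\end{thm}

Part (i) is the construction of $\nu_\p$ by Coleman power series, followed by projection to $\sG$. We need nothing about the kernel or cokernel of $i$. Part (ii) consists of the limit formulas of Katz and Kronecker. The first expresses that the measure attached to a Coleman series $g$ has total mass $(1-\mathrm{Frob}/p)\log g(0)$, and here $g(0)=\theta_\fa(\fl)$. De Shalit works with $\theta_\fa^{12}$, and we have divided his formulas by $12$. The construction is valid for $p=2$; it is carried out with $\theta_\fa$ itself, for every split $p$, in \cite{OV}.

\subsection{The Bottom Layer}
From now until the end of Section \ref{s3}, fix $\chi\ne1$. Put $W=\Z_p[\chi]$ and $\F=W/p$. Since $p\nmid h$, the ring $W$ is unramified over $\Z_p$ and $\chi(G)$ injects into $\F^\times$. In particular,
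\begin{equation}\label{three}
\#\F\ge3 .
\end{equation}
For a $\Z_p[G]$-module $M$, put $M_\chi=M\otimes_{\Z_p[G]}W$. This is an exact functor, and $M_\chi$ is naturally a direct summand of $M$. Modules are written additively, and lengths are taken over $W$. We abbreviate $(F^\times\otimes\Z_p)_\chi$ to $F^\times_\chi$. Let
\[
\Lambda=W[[T]],\quad \omega_n=(1+T)^{p^n}-1,\quad\Lambda_n=\Lambda/\omega_n,\quad X=X(H_\infty)_\chi,\quad X_n=X(H_n)_\chi .
\]
The module $X(H_\infty)/\omega_n$ is the kernel of $X(H_n)\to\Gal(H_\infty/H_n)$, and $G$ acts trivially on the last group. Hence $X/\omega_nX=X_n$.

Let $\cE=\cO_H^\times\otimes\Z_p$, and let $\Cl$ be the $p$-part of the class group of $H$. By Dirichlet's theorem, $\cE_\chi$ is free of rank one over $W$. The next lemma is a form of the index formula of Coates and Wiles \cite{CW}.

\begin{lem}\label{index}
If $\epsilon\in\cO_H^\times$ generates $\cE_\chi$, then $\ell_{p,\chi}(\epsilon)\ne0$ and
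\[
\len X_0=\len\Cl_\chi+\ord_p\ell_{p,\chi}(\epsilon)-1 .
\]
In particular $X_0$ is finite, and $X$ is a finitely generated torsion $\Lambda$-module.
\end{lem}

\begin{proof}
By Brumer's theorem \cite{Br}, $p$-adic logarithms of algebraic numbers which are linearly independent over $\Q$ are so over $\bar\Q$. This gives $\ell_{p,\chi}(\epsilon)\neq0$.

Put $O=\cO_H\otimes_\cO\cO_\p$, $U=1+pO$ and $U'=1+p^2O$. Class field theory gives an exact sequence $\cE_\chi\to U_\chi\to X_0\to\Cl_\chi\to0$. As $H/K$ is unramified, $x\mapsto\sum_\sigma\chi(\sigma)^{-1}\sigma x\in\C_p$ identifies $O_\chi\otimes_W\sI$ with $\sI$. So $\cE_\chi$ injects into $U_\chi$, and both $U_\chi/U'_\chi$ and $\cE_\chi/p\cE_\chi$ have length one. Thus $U_\chi/\cE_\chi$ has the same length as $U'_\chi/p\cE_\chi$. Since $\log\colon U'\to p^2O$ is an isomorphism, this length is $\ord_p(p\,\ell_{p,\chi}(\epsilon))-2$. The last assertion follows from Nakayama's lemma.
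\end{proof}

\subsection{A Presentation of $X_n$}
For a finite prime $w\nmid\p$ of a number field, let $v_w=\ord_w$. For a prime $w\mid\p$ of $H_n$, let $\widehat H_{n,w}^\times$ be the pro-$p$ completion of $H_{n,w}^\times$, and define a surjection $v_w\colon\widehat H_{n,w}^\times\to\Z_p$ by the norm residue symbol:
\[
(u,H_{\infty,w}/H_{n,w})=\gamma^{p^nv_w(u)} .
\]
The maps $v_w$ are compatible with the action of $\sG$. The restriction of $v_w$ to $H^\times$ is the corresponding map for $H$, because $H_{n,w}/H_w$ has degree $p^n$. Put $D_n=(\bigoplus_w\Z_pw)_\chi$, the sum being over the finite primes of $H_n$, and define
\[
\dv\colon (H_n)^\times_\chi\to D_n,\quad u\mapsto\sum_wv_w(u)w,\qquad C_n=\coker(\dv).
\]
Let
\[
V_n=\Big(\prod_{w\mid\p}\ker v_w\Big)_\chi,\qquad V=\Big(\varprojlim_n\prod_{w\mid\p}\widehat H_{n,w}^\times\Big)_\chi .
\]
By local class field theory, $\varprojlim\widehat H^\times_{n,w}$ is the Galois group of the maximal abelian pro-$p$ extension of $H_{\infty,w}$. Its quotient by $\omega_n$ is the Galois group over $H_{\infty,w}$ of the maximal abelian pro-$p$ extension of $H_{n,w}$, which is $\ker v_w$. So $V/\omega_nV=V_n$. Let $\rec\colon V\to X$ be the Artin map.

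By global class field theory, $X_n$ is the quotient of
\[
\mathcal J_n=\Big(\prod_{w\mid\p}\widehat H_{n,w}^\times\oplus\bigoplus_{w\nmid\p}\Z_pw\Big)_\chi
\]
by the image of $(H_n)^\times_\chi$. Since $\mathcal J_n/V_n=D_n$, we obtain $C_n=\coker(\rec)/\omega_n$. Hence the norm induces $C_n/TC_n\simeq C_0$, and $C_0$ is finite by Lemma \ref{index}. Put
\[
r=\dim_\F C_0/pC_0 .
\]

For a finite set $Q\not\ni\p$ of primes of $K$, let $D_n^Q\subset D_n$ be the part supported above $Q$, and put $E_n^Q=\dv^{-1}(D_n^Q)$. This is a saturated submodule of the torsion-free $W$-module $(H_n)_\chi^\times$. It is the kernel of the map from the $\chi$-part of the $(Q\cup\{\p\})$-units to the divisors above $\p$. So by Dirichlet's theorem it is free of finite rank, and
\begin{equation}\label{rank}
\operatorname{rank}_WE_n^Q\ge p^n+\operatorname{rank}_WD_n^Q .
\end{equation}
Equality holds for $n=0$, since $C_0$ is finite. In particular $E_0^\emptyset=Wu_0$ for some $u_0\neq0$.

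\begin{lem}\label{present}
If $D_0^Q$ maps onto $C_0$, then $X_n=\coker(E_n^Q\to V_n\oplus D_n^Q)$ for all $n$.
\end{lem}

\begin{proof}
By Nakayama's lemma it suffices, for the surjectivity of $D_n^Q\to C_n$, that $D_n^Q$ map onto $C_0$. We use the lemma only when the primes of $Q$ split completely in $H_n$, and we include this in its hypotheses for the given $n$. Then the norm $D_n^Q\to D_0^Q$ is onto, so $D_n^Q$ maps onto $C_n$. Hence the inverse image $V_n\oplus D_n^Q$ of $D_n^Q$ in $\mathcal J_n$ maps onto $X_n$. The elements of $(H_n)^\times_\chi$ which land in it are exactly those of $E_n^Q$.
\end{proof}

\subsection{The Elliptic Unit in $V$}
As $H\cap K(\mu_p)=K$, we can fix a prime $\fa\nmid6p$ with $\N\fa\equiv1\bmod p$ and $\chi(\fa)\ne1$. Then $\N\fa-\sigma_\fa$ acts as a unit of $\Lambda$. Let $F/K$ be a finite abelian extension unramified at $\fa$, and let $\mathfrak r$ be the prime-to-$\p$ part of its conductor. Put
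\[
c_F=\N_{K(\mathfrak r\p^m)/F}\,\theta_\fa(\mathfrak r\p^m)\qquad(m\gg0).
\]
This is a unit outside $\p$. By \eqref{norm}, it does not depend on $m$, and for $F\subset F'$ we have
\begin{equation}\label{euler}
\N_{F'/F}\,c_{F'}=\prod_\q(1-\sigma_\q^{-1})\cdot c_F,
\end{equation}
where $\q\neq\p$ runs over the primes which ramify in $F'$ but not in $F$. Let $c=(c_{H_n})_n\in V$. Note that $I_\sI(\sG)^\chi$ contains a unit $\chi(\sigma)-1$, so $\nu_\p^\chi$ lies in $\sI[[T]]$ and generates $\bphi^\chi$.

\begin{lem}\label{coleman}
There is an injective $\Lambda$-homomorphism $\lambda\colon V\to\Lambda$ with finite cokernel, and $\lambda(c)$ divides $T\nu_\p^\chi$ in $\sI[[T]]$.
\end{lem}

\begin{proof}
Suppose a $\Z_p$-extension of a finite extension of $\Q_p$ does not contain $\mu_{p^\infty}$. Then, by \cite[Theorem 25]{Iw}, the Galois group of its maximal abelian pro-$p$ extension is finitely generated and torsion-free over $\Z_p[[T]]$. This applies to $H_{\infty,w}$, whose inertia group over $\Q_p$ is $\Z_p$ and so has no quotient $\Z_p^\times$. Thus $V$ is torsion-free, and its rank is the $W$-rank of $V/TV=V_0$. This is the rank of $U_\chi$, which is one. We take for $\lambda$ the inclusion of $V$ in its reflexive hull.

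Choose a prime $\fl\nmid6p\fa$ with $\chi(\fl)\ne1$, and put $F_\infty=K(\fl\p^\infty)$. Let $\mathcal V\supset\mathcal U$ be the inverse limit of the completed semi-local multiplicative groups above $\p$ in this tower. Let $V'$ be the $\chi$-part of its coinvariants under $\Gal(F_\infty/H_\infty)$. The norm $\N\colon V'\to V$ has finite kernel and cokernel. Indeed, by local class field theory and the five-term exact sequence, these are bounded by $H_2$ and $H_1$ of the finite decomposition groups in $F_\infty/H_\infty$.

Lift $\gamma$ to an element $\tilde\gamma$ of the inertia group of $\p$ in $F_\infty/K$. Then $(\tilde\gamma-1)\mathcal V\subset\mathcal U$, so $u\mapsto i((\tilde\gamma-1)u)^\chi$ defines a $\Lambda$-homomorphism $j\colon V'\to\sI[[T]]$. It kills the finite kernel of $\lambda\circ\N$, so it factors through an ideal of finite index in $\Lambda$. Hence $j=b\cdot\lambda\circ\N$ for some $b$ in the fraction field of $\sI[[T]]$. Both $p^mb$ and $T^mb$ are integral for large $m$, so $b\in\sI[[T]]$. Evaluating at $(\theta_\fa(\fl\p^m))_m$ gives
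\[
\pm T\nu_{\fa,\fl}^\chi=b\,(1-\sigma_\fl^{-1})\lambda(c).
\]
Finally, $\nu^\chi_{\fa,\fl}$ is a unit multiple of $\nu^\chi_\p$.
\end{proof}

We replace $X$ by the pushout $Y=(X\oplus\Lambda)/\{(\rec v,-\lambda v):v\in V\}$. There is an exact sequence
\begin{equation}\label{XY}
0\to X\to Y\to\Lambda/\lambda V\to0,
\end{equation}
whose last term is finite. Let $\lambda_n\colon V_n\to\Lambda_n$ be the reduction of $\lambda$. If the primes of $Q$ split completely in $H_n$ and $D_0^Q$ maps onto $C_0$, then Lemma \ref{present} gives
\begin{equation}\label{Ypres}
Y/\omega_nY=\coker\big((\lambda_n,\dv)\colon E_n^Q\to\Lambda_n\oplus D_n^Q\big).
\end{equation}

\section{The Divisibility}\label{s3}

The aim of this section is to show that the Fitting ideal of $Y$ is principal and contains $\lambda(c)$.

\subsection{The Choice of Auxiliary Primes}
Fix a compatible system $(\zeta_n)$ of primitive $p^n$-th roots of unity. If $g\in\Gal(\bar K/K)$ fixes $u$ and $\zeta_n$, define $(g,u)_n\in\Z/p^n$ by $g(u^{1/p^n})=\zeta_n^{(g,u)_n}u^{1/p^n}$.

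Let $\Sigma$ be the kernel of $\dv\colon H^\times_\chi/p\to D_0/p$. The exact sequence
\[
0\to\F u_0\to\Sigma\to C_0[p]\to0
\]
shows that $\dim_\F\Sigma=r+1$. Let $\widetilde H$ be the compositum of $H(\mu_p,\Sigma^{1/p})$ and the class field of $H$ with group $C_0/p$. It is Galois over $K$. Put $\Pi=\Gal(\widetilde H/H(\mu_p))$ and
\[
\langle g,u\rangle=\sum_{\sigma\in G}(g,\sigma^{-1}u)_1\,\chi(\sigma)\in\F\qquad(g\in\Pi,\ u\in\Sigma).
\]
The degree $[H(\mu_p):H]$ is prime to $p$. So $\Pi$ maps onto $C_0/p$, and by Kummer theory it maps onto $\Hom(\Sigma,\F_p)$. The displayed formula identifies the latter group with $\Hom_\F(\Sigma,\F)$.

\begin{lem}\label{elements}
There are $g_1,\dots,g_r\in\Pi$ such that their images form a basis of $C_0/p$, the linear forms $\langle g_i,\cdot\rangle$ on $\Sigma$ are independent, and $\langle g_i,u_0\rangle\ne0$ for every $i$.
\end{lem}

\begin{proof}
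Once $g_1,\dots,g_{i-1}$ are chosen, each of the three conditions asks that $g_i$ avoid a subgroup of index at least $\#\F\geq3$, by \eqref{three}. Three such subgroups cannot cover $\Pi$, since they share the identity.
\end{proof}

We fix these elements, which do not depend on $n$. The lemma does not require the Kummer field and the class field to be disjoint. This is why $p=2$ causes no difficulty.

\begin{lem}\label{primes}
Let $n\ge1$. There are distinct primes $\q_0,\dots,\q_r\nmid2p\fa$ of $K$, and cyclic extensions $K[\q_i]\subset K(\q_i)$ of $K$ of degree $p^n$, totally ramified at $\q_i$, with the following properties.
\begin{enumerate}[\rm(i)]
\item The prime $\p$ splits completely in every $K[\q_i]$, and $\chi(\q_0)\ne1$.
\item For $i\ge1$, the prime $\q_i$ splits completely in $H_n(\mu_{p^{2n}})$, and in $K[\q_j]$ for $j\ne0,i$.
\item The primes $\q_1,\dots,\q_r$ have the same Frobenius $\tau$ in $K[\q_0]$, and $\tau$ generates $\Gal(K[\q_0]/K)$.
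\item For $i\ge1$, the prime $\q_i$ is unramified in $\widetilde H$, and $g_i$ is a Frobenius element above it.
\end{enumerate}
\end{lem}

\begin{proof}
For a finite set $Z$ of primes of $K$, let $\Phi(Z)$ be generated over $K(\mu_{p^{2n}})$ by the $p^n$-th roots of the $Z$-units of $K$. Suppose that $\q\nmid2p$ lies outside $Z$ and splits completely in $\Phi(Z)$. The $p$-part of the ray class group modulo $\q$ is that of $(\cO/\q)^\times/\pm1$, and every $Z$-unit is a $p^n$-th power modulo $\q$. So $K(\q)$ contains a cyclic extension $K[\q]/K$ of degree $p^n$, totally ramified at $\q$. Every prime of $Z$ splits completely in it, because its $h$-th power is generated by a $Z$-unit.

The group $\Pi$ embeds in $C_0/p\times\Hom(\Sigma,\mu_p)$. Hence $G=\Gal(H(\mu_p)/K(\mu_p))$ has no non-zero invariants, and so no non-zero coinvariants, on $\Pi$. It follows that $\Gal(\widetilde H/K(\mu_p))$ has no quotient of order $p$. Therefore $\widetilde H$ is linearly disjoint over $K(\mu_p)$ from every Galois $p$-extension of $K(\mu_p)$.

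By \v Cebotarev's theorem, we can thus choose $\q_0$ split in $\Phi(\{\p\})$ with $\chi(\q_0)\neq1$. Fix a generator $\tau$ of $\Gal(K[\q_0]/K)$. Given $\q_0,\dots,\q_{i-1}$, put
\[
\Phi=\Phi(\{\p,\q_1,\dots,\q_{i-1}\})\,K_n\,K[\q_1]\cdots K[\q_{i-1}].
\]
This field is unramified at $\q_0$, so $\Phi\cap K[\q_0]=K$. Also $\Phi K[\q_0]$ is a Galois $p$-extension of $K(\mu_p)$. So there is an automorphism which is trivial on $\Phi$, equal to $\tau$ on $K[\q_0]$, and equal to $g_i$ on $\widetilde H$. Take for $\q_i$ a new prime with this Frobenius.
\end{proof}

\subsection{The Tame Relations}
Let $R=W[[T,S_0,\dots,S_r]]$. Let $J_n$ be the ideal generated by $p^n$, $\omega_n$ and the elements $(1+S_i)^{p^n}-1$. It lies in the $n$-th power of the maximal ideal. For a matrix $M$ over $R$, let $M(0)$ be its constant term, and let $\bar M$ be the matrix over $\Lambda$ obtained by putting $S_0=\dots=S_r=0$. The columns of an $r\times(r+1)$ matrix are numbered from $0$ to $r$.

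\begin{prop}\label{level}
For each $n\ge1$ there are $r\times(r+1)$ matrices $A,B$ over $R$, column vectors $x,y\in R^{r+1}$ and a row vector $\xi\in\Lambda^{r+1}$ such that:
\begin{enumerate}[\rm(a)]
\item $A(0)=(0\mid A')$, where $A'$ is square and $\ord_p\det A'=\len C_0$;
\item $B(0)\bmod p$ has rank $r$, and has no zero entry in column $0$;
\item $\big(S_0A-\diag(S_1,\dots,S_r)B\big)x\equiv0\bmod J_n$;
\item $x\equiv S_0^ry\bmod(J_n,S_1,\dots,S_r)$;
\item $\xi\bar y\equiv\lambda(c)\bmod(p^n,\omega_n)$;
\item the square matrix $\binom{\xi}{\bar A}$ presents $Y/(p^n,\omega_n)Y$ over $\Lambda/(p^n,\omega_n)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the group ring.} Take the primes of Lemma \ref{primes}, and put
\[
Q=\{\q_1,\dots,\q_r\},\qquad L_0=H_nK[\q_0],\qquad L=L_0K[\q_1]\cdots K[\q_r].
\]
For $i\ge1$, choose a place of $\bar K$ above $\q_i$ with Frobenius $g_i$ in $\widetilde H$, and let $\fQ_i$ be the prime of $H_n$ below it. The $\fQ_i$ form a $\Lambda_n$-basis of $D_n^Q$. Choose $\iota_i$ in the inertia group of this place such that $(\iota_i,u)_n=\ord_{\fQ_i}(u)$ for $u\in H_n^\times$. It generates $\Gal(K[\q_i]/K)$. So we can choose a Frobenius element $\rho_i$ at this place which is trivial on $K[\q_i]$.

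By considering ramification, we see that $\Gal(L/H)$ is the product of $r+2$ cyclic groups of order $p^n$, generated by $\gamma,\tau,\iota_1,\dots,\iota_r$. Each $\rho_i$ acts on $L$ as $\tau$. For $H\subset F\subset L$ put $R_F=(W/p^n)[\Gal(F/H)]$. We identify $R/J_n$ with $R_L$ by
\[
1+T\mapsto\gamma,\qquad 1+S_0\mapsto\tau^{-1},\qquad1+S_i\mapsto\iota_i^{-1}\quad(i\ge1).
\]
The ring $R_L$ is self-injective, since $\Hom_{R_L}(-,R_L)\simeq\Hom_{W/p^n}(-,W/p^n)$.

\emph{Step 2: coordinates.} By Lemma \ref{elements}, the map $D_0^Q/p\to C_0/p$ is bijective. So we have an exact sequence
\begin{equation}\label{base}
0\to Wu_0\to E_0^Q\xrightarrow{\dv}D_0^Q\to C_0\to0,
\end{equation}
and $u_0$ extends to a basis $u_0,\dots,u_r$ of $E_0^Q$. Moreover $E_0^Q/p$ is contained in $\Sigma$, and so equals $\Sigma$ by comparing dimensions.

As $L/K$ is unramified at $\p^*$, the $p$-power roots of unity in $L$ lie in $\{\pm1\}$. So $G$ acts trivially on $H^*(L/F,\mu_{p^n}(L))$, and inflation--restriction gives
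\[
F_\chi^\times/p^n=(L^\times_\chi/p^n)^{\Gal(L/F)}\qquad(H\subset F\subset L).
\]
For $w\mid\p$ we have $L_w=H_{n,w}$, so $v_w$ is defined for all finite primes $w$ of $L$. If $w\nmid\q_0\cdots\q_r$, it extends the corresponding maps on $H_n$ and $H$. Put
\[
\cS=\{u\in L_\chi^\times/p^n: v_w(u)\equiv0\bmod p^n\text{ for all }w\nmid\q_0\cdots\q_r\},
\]
and $\cS_F=\cS^{\Gal(L/F)}$. Then $E_n^Q/p^n\subset\cS_{H_n}$, and we claim that $\cS_H=E_0^Q/p^n$. The part of $D_0$ above $\q_0$ vanishes because $\chi(\q_0)\ne1$. So a representative of an element of $\cS_H$ has divisor in $D_0^Q+p^nD_0$. Since $D_0=D_0^Q+\dv H_\chi^\times$, we can move it into $E_0^Q$ by an element of $p^nH^\times_\chi$. This proves the claim.

Regard $\N_{L/F}$ as an element of $R_L$. Multiplication by it identifies $R_F$ with $R_L^{\Gal(L/F)}$. So any $R_L$-linear map $\alpha\colon\cS\to R_L^m$ induces $R_F$-linear maps $\alpha_F\colon\cS_F\to R_F^m$, defined by $\alpha(u)=\N_{L/F}\alpha_F(u)$. For $F\subset F'$ and $u\in\cS_{F'}$, it follows that
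\begin{equation}\label{descent}
\alpha_F(\N_{F'/F}u)\text{ is the image of }\alpha_{F'}(u)\text{ in }R_F^m .
\end{equation}

By self-injectivity there is a map $\phi\colon\cS\to R_L^{r+1}$ such that $\phi_H$ sends $u_0,\dots,u_r$ to the standard basis. It is injective, since its kernel has no non-zero invariants under the $p$-group $\Gal(L/H)$. By \eqref{rank}, the group $E_n^Q/p^n$ has at least as many elements as $R_{H_n}^{r+1}$. Therefore
\begin{equation}\label{free}
\phi_{H_n}\colon E_n^Q/p^n\xrightarrow{\ \sim\ }R_{H_n}^{r+1}.
\end{equation}

\emph{Step 3: the relations.} Let $\Psi\colon\Gal(L/K)=G\times\Gal(L/H)\to R_L^\times$ be the character $(\sigma,t)\mapsto\chi(\sigma)t$, and let $\kappa$ be the cyclotomic character. Let $\mathbb T$ be the module $R_L$ on which $\Gal(\bar K/K)$ acts through $\kappa\Psi^{-1}$. Kummer theory and Shapiro's lemma give an $R_L$-isomorphism $L^\times_\chi/p^n\simeq H^1(K,\mathbb T)$.

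Fix $g_0\in\Gal(\bar K/K(\mu_p))$ with $\chi(g_0)\ne1$. Then $g_0-1$ is invertible on $\mathbb T$. So each class $u$ is represented by a unique cocycle $z_u$ with $z_u(g_0)=0$, and $z_u$ is $R_L$-linear in $u$. If $u\in F_\chi^\times/p^n$, then by uniqueness $z_u$ takes its values in $\N_{L/F}\mathbb T$, which is the analogous module for $F$. The explicit form of Shapiro's isomorphism then gives
\begin{equation}\label{shapiro}
z_u(g)=\N_{L/F}\sum_{\sigma\in\Gal(F/K)}(g,\sigma^{-1}u)_n\Psi(\sigma)\qquad\text{for }g\in\Gal(\bar K/F(\mu_{p^n})).
\end{equation}

Consider the homomorphism $g\mapsto(z_u(g),\kappa\Psi^{-1}(g))$ to $R_L\rtimes R_L^\times$, for any $u\in\cS$. It kills the wild inertia at $\q_i$, and the image of $\iota_i$ has order dividing $p^{2n}$. In the tame quotient we have $\rho_i\iota_i\rho_i^{-1}=\iota_i^{\N\q_i}$, and $\N\q_i\equiv1\bmod p^{2n}$. So the images of $\rho_i$ and $\iota_i$ commute. This says that $(\rho_i-1)z_u(\iota_i)=(\iota_i-1)z_u(\rho_i)$, that is,
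\begin{equation}\label{tame}
S_0\,z_u(\iota_i)=S_i\,z_u(\rho_i)\qquad(1\le i\le r).
\end{equation}

\emph{Step 4: the matrices.} Define $\alpha,\beta\colon\cS\to R_L^r$ by $\alpha(u)=(z_u(\iota_i))_i$ and $\beta(u)=(z_u(\rho_i))_i$. As $\phi$ is injective and $R_L$ is self-injective, there are matrices $A,B$ over $R_L$ with $\alpha=A\phi$ and $\beta=B\phi$.

By \eqref{shapiro} and the choice of $\iota_i$, the maps $\alpha_H$ on $E_0^Q/p^n$ and $\alpha_{H_n}$ on $E_n^Q/p^n$ are both $\dv$, written in the bases given by the $\fQ_i$. So we can lift $A$ to $R$ in such a way that $A(0)$ is the matrix of $\dv$ in \eqref{base}. This gives (a). Lift $B$ arbitrarily. By \eqref{shapiro} again, $B(0)\equiv(\langle g_i,u_j\rangle)_{i,j}\bmod p$. The $u_j$ form a basis of $\Sigma$, so Lemma \ref{elements} gives (b). By \eqref{free}, there is a row $\xi$ such that $\lambda_n=\xi\phi_{H_n}$ on $E_n^Q/p^n$. Since also $\dv=\bar A\phi_{H_n}$ on this group, (f) follows from \eqref{Ypres} and \eqref{free}.

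\emph{Step 5: the elliptic units.} For $F=H_n$, $L_0$ or $L$, the element $c_F$ is a unit outside $\p$. It is also a norm from every $FK_m$, so $v_w(c_F)=0$ for $w\mid\p$. Thus $c_F\in\cS_F$ and $c_{H_n}\in E_n^Q$. By \eqref{euler},
\[
\N_{L/L_0}c_L=(-S_0)^rc_{L_0},\qquad\N_{L_0/H_n}c_{L_0}=e\,c_{H_n},
\]
where $e=1-\sigma_{\q_0}^{-1}$ is a unit of $\Lambda$. Let $x$ lift $(-1)^re^{-1}\phi(c_L)$, and let $y$ lift $e^{-1}\phi_{L_0}(c_{L_0})$. Then \eqref{tame} gives (c), and \eqref{descent} gives (d). By \eqref{descent} again, $\bar y$ lifts $\phi_{H_n}(c_{H_n})$, which gives (e).
\end{proof}

\subsection{The Determinant Argument}
For an $r\times(r+1)$ matrix $M$, let $\mathbf m(M)$ be the column whose $j$-th entry is $(-1)^j$ times the minor omitting column $j$. Thus $M\mathbf m(M)=0$, and $\xi\,\mathbf m(M)=\det\binom\xi M$ for any row $\xi$. When $r=0$ we have $\mathbf m(M)=1$.

\begin{lem}\label{minors}
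Suppose that $A$ and $B$ satisfy {\rm(a)} and {\rm(b)} of Proposition \ref{level}, and put $M=S_0A-\diag(S_1,\dots,S_r)B$. Then the kernel of $M$ on $R^{r+1}$ is $R\,\mathbf m(M)$.
\end{lem}

\begin{proof}
By (b), some maximal minor of $M$ is congruent modulo $S_0$ to a unit times $S_1\cdots S_r$. So $M$ has rank $r$, and $\mathbf m(M)$ spans its kernel over the fraction field. As $R$ is factorial, it remains to show that the maximal minors have no common non-unit factor $d$.

Such a $d$ divides $S_1\cdots S_r$ modulo $S_0$, so $d(0)=0$. Hence the homogeneous part $\delta$ of $d$ of lowest degree in $T,S_0,\dots,S_r$ is not constant. In the polynomial ring over $W[1/p]$, it divides every maximal minor of the linear part
\[
M^0=S_0A(0)-\diag(S_1,\dots,S_r)B(0)
\]
of $M$. Multiply $M^0$ on the right by $\diag(1,A'^{-1})$. This changes neither the linear span of the minors nor column $0$, so we may assume that $A'$ is the identity.

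Let $1\le j\le r$. The minor of $M^0$ omitting column $0$ contains the monomial $S_0^r$, so $S_j\nmid\delta$. The minor omitting column $j$ is $S_j$ times a polynomial involving neither $S_j$ nor $T$. This polynomial is non-zero, since its coefficient of $S_0^{r-1}$ is $\pm B_{j0}(0)$. It is divisible by $\delta$, so $\delta$ involves neither $S_j$ nor $T$. As this holds for all $j$, we conclude that $S_0\mid\delta$. But $M^0$ has rank $r$ modulo $S_0$, which is a contradiction.
\end{proof}

\begin{thm}\label{divis}
A generator $f_\chi$ of $\chr_\Lambda(X)$ divides $\nu_\p^\chi$ in $\sI[[T]]$, and
\[
\len X_0\le\ord_pf_\chi(0)<\infty .
\]
\end{thm}

\begin{proof}
The ring $R$ is compact. So along a subsequence of $n$, the data of Proposition \ref{level} converge to a limit $(A,B,x,y,\xi)$. The limit satisfies (a) and (b). It also satisfies (c), (d) and (e) with $J_n$ and $(p^n,\omega_n)$ replaced by $0$. Put $f=\det\binom\xi{\bar A}$. By (f), the ideals $\Fitt_\Lambda(Y)$ and $f\Lambda$ agree modulo every power of the maximal ideal, so they are equal. By \eqref{XY}, it follows that $f$ generates $\chr_\Lambda(Y)=\chr_\Lambda(X)$.

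By (c) and Lemma \ref{minors}, $x=a\,\mathbf m(M)$ for some $a\in R$. Put $S_1=\dots=S_r=0$. Then (d) becomes
\[
S_0^r\,y=a\,S_0^r\,\mathbf m(A)\qquad\text{in }\Lambda[[S_0]]^{r+1}.
\]
Cancel $S_0^r$, put $S_0=0$, and multiply by $\xi$. By (e) we obtain $\lambda(c)=\bar af$. So $f$ divides $T\nu_\p^\chi$, by Lemma \ref{coleman}.

Let $Z$ be the finite module $\Lambda/\lambda V$. From \eqref{XY} we get an exact sequence
\[
Z[T]\to X_0\to Y/TY\to Z/TZ\to0,
\]
in which $Z[T]$ and $Z/TZ$ have the same length. Hence $\ord_pf(0)=\len Y/TY$ is finite and at least $\len X_0$. In particular $T\nmid f$, so $f$ divides $\nu_\p^\chi$.
\end{proof}

\section{Proof of the Main Conjecture}\label{s4}

\subsection{The Trivial Character}
Since $p\nmid h$, the $G$-coinvariants of $X(H)$ are $X(K)$, and $X(K)$ is the pro-$p$ part of $\cO_\p^\times/\pm1$. This group is isomorphic to $\Z_p$, so it maps isomorphically to $\Gamma$. Thus the trivial component of $X(H_\infty)/T$ vanishes, and $X(H_\infty)^1=0$ by Nakayama's lemma.

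Choose a principal prime $\fl=\pi\cO$ not dividing $6p$, with $\pi\equiv1+2p\bmod\p^3$. Then $\ord_p\log_p\pi=\ord_p(2p)$. Apply Theorem \ref{analytic}(ii) with $\chi=1$ and any admissible $\fa$. As $\eta$ is a unit outside $\fl$, we have $\N_{H/K}\eta=\pm\pi^m$ for some $m\in\Z$. Since $\zeta_K(0)=-h/2$, the complex formula gives $m=\pm(\N\fa-1)h/2$. The $p$-adic formula then shows that the element $((1-\sigma_\fl^{-1})\nu_\p)^1$ of $\bphi^1$ has constant term
\[
\pm\frac h2\Big(1-\frac1p\Big)\log_p\pi .
\]
This is a unit. So both sides of Theorem \ref{mc} are the unit ideal when $\chi=1$.

\subsection{The Constant Terms}
We now let $\chi\ne1$ vary. Each length below is taken over the corresponding ring $\Z_p[\chi]$.

\begin{prop}\label{cnf}
We have $\displaystyle\sum_{\chi\ne1}\ord_p\nu_\p^\chi(0)=\sum_{\chi\ne1}\len X(H)_\chi$.
\end{prop}

\begin{proof}
Modulo torsion, $\cE$ is the direct sum of the modules $\cE_\chi$, with $\chi\neq1$ taken up to conjugacy over $\Q_p$. By Nakayama's lemma, we can choose one unit $\epsilon\in\cO_H^\times$ which generates every $\cE_\chi$. Its conjugates generate a subgroup of $\cO_H^\times/\pm1$ of some index $m$ prime to $p$. Let $h_H$ and $\mathrm{Reg}_H$ be the class number and regulator of $H$. The group determinant formula \cite[Lemma 5.26]{Wa} and the class number formula give
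\[
\prod_{\chi\ne1}\ell_{\infty,\chi}(\epsilon)=\pm hm\,\mathrm{Reg}_H,\qquad
\prod_{\chi\ne1}L'(\chi^{-1},0)=\frac{h_H\mathrm{Reg}_H}h .
\]

For each $\chi\ne1$, apply Theorem \ref{analytic}(ii) with a prime $\fl$ such that $\chi(\fl)\ne1$. The $\chi$-eigenspace of $\cO_H[1/\fl]^\times\otimes\bar\Q$ is then the line spanned by the $\chi$-component of $\epsilon$. So the $\chi$-component of $\eta$ is an algebraic multiple of that of $\epsilon$. Dividing both formulas by $(\N\fa-\chi(\fa))(1-\chi(\fl)^{-1})$, we find $t_\chi\in\bar\Q$ such that
\[
L'(\chi^{-1},0)=t_\chi\,\ell_{\infty,\chi}(\epsilon),\qquad
\nu_\p^\chi(0)=\pm t_\chi\Big(1-\frac{\chi(\p)}p\Big)\ell_{p,\chi}(\epsilon).
\]
The first equation gives $\prod t_\chi=\pm h_H/(h^2m)$. The trivial component of $\Cl$ vanishes because $p\nmid h$, so
\[
\sum_{\chi\ne1}\ord_pt_\chi=\ord_ph_H=\sum_{\chi\ne1}\len\Cl_\chi .
\]
The second equation gives $\ord_p\nu_\p^\chi(0)=\ord_pt_\chi+\ord_p\ell_{p,\chi}(\epsilon)-1$. Now sum over $\chi$ and apply Lemma \ref{index}.
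\end{proof}

\begin{proof}[Proof of Theorem \ref{mc}]
It remains to treat $\chi\ne1$. Characteristic ideals are compatible with extension of scalars from $\Z_p[\chi]$ to $\sI$, so $f_\chi$ generates $\chr(X(H_\infty)^\chi)$. Also $\nu_\p^\chi$ generates $\bphi^\chi$. By Theorem \ref{divis}, $\nu_\p^\chi=a_\chi f_\chi$ with $a_\chi\in\sI[[T]]$. The inequality in that theorem and Proposition \ref{cnf} give
\[
\sum_{\chi\ne1}\ord_pa_\chi(0)\le0 .
\]
Every term is non-negative, so every $a_\chi$ is a unit.
\end{proof}

\end{document}
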